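\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bog}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}
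\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Weak solutions for bubbles in a compressible viscous fluid\\ by a single passage to the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lespagnol and Hillairet proved the local-in-time existence of weak solutions for spherical bubbles that translate, rotate and dilate in an isentropic viscous fluid with adiabatic exponent larger than $3/2$. Their proof goes through four nested approximations. We give a proof with one approximation and no fixed point. On each time step, the bubbles solve ordinary differential equations, and the fluid solves the usual Navier--Stokes system in the whole container with a given bounded force. The classical existence theorem therefore applies as it stands. The force acts on a shell inside each bubble, where it imposes a divergence-free extension of the velocity of the interface. With this choice, no improved pressure estimate is needed where the force acts.
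\end{abstract}

\tableofcontents

\section{Introduction}

Consider $m$ spherical bubbles $\cB_i(t)$, with centers $x_i(t)$ and radii $R_i(t)$, in a bounded smooth domain $\Omega\subset\R^3$. The set $\cF(t)=\Omega\setminus\bigcup_i\overline{\cB_i(t)}$ is filled with a fluid whose density and velocity obey
\begin{equation}\label{eq:fluid}
\partial_t\rho_f+\dv(\rho_fu_f)=0,\qquad
\partial_t(\rho_fu_f)+\dv(\rho_fu_f\otimes u_f)+\nabla p_f(\rho_f)=\dv\bS(u_f)-\rho_fg .
\end{equation}
With $\bD$ the symmetric gradient, the viscous stress and the pressure are
\[
\bS(v)=2\mu_f\Big(\bD(v)-\frac13(\dv v)\bI\Big)+\nu_f(\dv v)\bI,\qquad p_f(z)=a_fz^{\gamma},
\]
where $\mu_f,a_f>0$, $\nu_f\ge0$ and $\gamma>3/2$. At each time, the velocity $u_i(t)$ of the $i$-th bubble lies in the seven-dimensional space
\[
\cS=\Big\{x\mapsto V+\omega\times x+\frac{\Lambda}{3}x\ :\ V,\omega\in\R^3,\ \Lambda\in\R\Big\},
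\]
on which we fix a norm $|\cdot|$. The position of the bubble and its uniform density $\rho_i$ are given by
\begin{equation}\label{eq:kin}
\dot x_i=u_i(t,x_i),\qquad \dot R_i=\frac{R_i}{3}\dv u_i,\qquad \rho_i=\rho_{i,0}\,(R_{i,0}/R_i)^3 .
\end{equation}
The bubble has a pressure $p_i=a_i\rho_i^{\gamma_i}$, with $a_i>0$ and $\gamma_i>3/2$, a bulk viscosity $\nu_i\ge0$ and a surface tension coefficient $\kappa_i\in\R$. Its seven equations of motion state that, for all $w\in\cS$,
\begin{equation}\label{eq:dyn}
\int_{\cB_i}\rho_i(\partial_tu_i+u_i\cdot\nabla u_i+g)\cdot w
=\int_{\partial\cB_i}(\bS(u_f)-p_f\bI)n\cdot w+\Big(p_i-\frac{\kappa_i}{R_i}-\nu_i\dv u_i\Big)|\cB_i|\dv w,
\end{equation}
where $n$ points out of the bubble. Finally, $u_f=u_i$ on $\partial\cB_i$ and $u_f=0$ on $\partial\Omega$.

\subsection{Weak formulation}

Let $Q=(0,T)\times\Omega$, let $Q_i,Q_f\subset Q$ be the open sets swept by $\cB_i(t)$ and $\cF(t)$, and let $Q_b=\bigcup_iQ_i$. We write $(\rho,u)$ for the pair equal to $(\rho_f,u_f)$ in $Q_f$ and to $(\rho_i,u_i)$ in $Q_i$. The total stress is
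\[
\bT=\bS(u)-p_f(\rho)\bI\ \text{ in }Q_f,\qquad \bT=\Big(\nu_i\dv u_i-p_i+\frac{\kappa_i}{R_i}\Big)\bI\ \text{ in }Q_i .
\]
The energies of a fluid with density $\vr\ge 0$ and momentum $q$, and of a bubble, are
\[
E_f(\vr,q)=\int_\Omega\Big(\frac{|q|^2}{2\vr}+\frac{a_f\vr^\gamma}{\gamma-1}\Big),\qquad
E_i=\int_{\cB_i}\Big(\frac12\rho_i|u_i|^2+\frac{a_i\rho_i^{\gamma_i}}{\gamma_i-1}\Big)+2\pi\kappa_iR_i^2 .
\]
Where $\vr=0$, the quotient $|q|^2/\vr$ means $0$ if $q=0$ and $+\infty$ otherwise. Throughout, $s=\frac53\gamma-1$; note that $s>\gamma$.

The initial data are balls $\cB_{i,0}=\cB(x_{i,0},R_{i,0})\subset\Omega$ and a pair $(\rho_0,q_0)$ with $\rho_0\ge0$ and $E_f(\rho_0,q_0)<\infty$. In $\cB_{i,0}$ we require $\rho_0=\rho_{i,0}>0$ and $q_0=\rho_{i,0}u_{i,0}$ with $u_{i,0}\in\cS$. The initial energy is $E_0=E_f(\rho_0\one_{\cF(0)},q_0\one_{\cF(0)})+\sum_iE_i(0)$.

\begin{dfntn}\label{def:weak}
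We call $(\{\cB_i\},\rho,u)$ a bounded energy weak solution on $[0,T]$ if it has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $0\le\rho\in L^\infty(0,T;L^\gamma(\Omega))$ and $u\in L^2(0,T;H^1_0(\Omega))$. There are $H^1$ paths $\eta_i$ of direct similarities of $\R^3$ such that $\cB_i(t)=\eta_i[t](\cB_{i,0})$. In $Q_i$, one has $u=u_i:=\partial_t\eta_i\circ\eta_i^{-1}$ and $\rho=\rho_{i,0}(R_{i,0}/R_i)^3$.
\item After extension by zero, $\partial_t\rho+\dv(\rho u)=0$ and
\begin{equation}\label{eq:ren}
\partial_tb(\rho)+\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=0
\end{equation}
in $\cD'((0,T)\times\R^3)$, for every $b\in C^0([0,\infty))\cap C^1((0,\infty))$ such that
\begin{equation}\label{eq:growth}
|b'(z)|\le cz^{-\lambda_0}\ \ (z\le1),\qquad |b'(z)|\le cz^{\lambda_1}\ \ (z\ge1),\qquad \lambda_0<1,\quad -1<\lambda_1\le\frac s2-1 .
\end{equation}
\item If $\varphi\in\cD(Q)$ coincides near each $\overline{Q_i}$ with some $\varphi_i\in\cD(0,T;\cS)$, then
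\begin{equation}\label{eq:mom}
\int_Q\rho u\cdot\partial_t\varphi+(\rho u\otimes u-\bT):\nabla\varphi-\rho g\cdot\varphi=0 .
\end{equation}
\item As $t\to0^+$, $\rho(t)\to\rho_0$ in $\cD'(\Omega)$, and $\int_\Omega(\rho u)(t)\cdot\varphi\to\int_\Omega q_0\cdot\varphi$ for every $\varphi\in\cD(\Omega)$ that coincides near each $\overline{\cB_{i,0}}$ with an element of $\cS$.
\item For almost every $t\in(0,T)$,
\begin{equation}\label{eq:energy}
E_f(\rho\one_\cF,\rho u\one_\cF)(t)+\sum_iE_i(t)+\int_0^t\Big(\int_{\cF}\bS(u):\nabla u+\sum_i\nu_i|\cB_i|(\dv u_i)^2\Big)\le E_0-\int_0^t\!\!\int_\Omega\rho g\cdot u .
\end{equation}
\end{enumerate}
\end{dfntn}

The result to be proved is the main theorem of Lespagnol and Hillairet \cite{LH}.

\begin{thrm}\label{thm:main}
Let $g\in L^\infty((0,\infty)\times\Omega)$ and $\sigma>0$. Take initial data as above with $\dist(\cB_{i,0},\partial\Omega)>2\sigma$ and $\dist(\cB_{i,0},\cB_{j,0})>2\sigma$ for $i\ne j$. For some $T>0$, there is a bounded energy weak solution on $[0,T]$, and
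\begin{equation}\label{eq:dist}
R_i(t)>0,\qquad\dist(\cB_i(t),\partial\Omega)\ge\sigma,\qquad\dist(\cB_i(t),\cB_j(t))\ge\sigma\qquad(t\in[0,T],\ i\ne j).
\end{equation}
\end{thrm}

\begin{rmrk}
Definition~\ref{def:weak} is that of \cite{LH} with two misprints corrected, so that the momentum and energy balances agree for smooth solutions. First, the gravity term of \eqref{eq:mom} is printed there with the opposite sign. We use the sign dictated by \eqref{eq:fluid} and \eqref{eq:energy}, as do the approximate problems of \cite{LH}. Second, the surface energy is printed as $\frac{2\pi}3\kappa_iR_i^2$, whereas $\frac{\kappa_i}{R_i}|\cB_i|\dv u_i=\ddt(2\pi\kappa_iR_i^2)$. To keep the printed energy and correct the force instead, replace $\kappa_i$ by $\kappa_i/3$ throughout.
\end{rmrk}

\subsection{State of the art and discussion}

The model is due to Hillairet, Mathis and Seguin \cite{HMS}. Weak solutions for a different model of spherical bubbles, in an incompressible liquid, were built by Burtea and G\'erard-Varet \cite{BGV}. The only proof of Theorem~\ref{thm:main} known to us is that of \cite{LH}, which follows the theory of rigid bodies in compressible fluids \cite{F03,NRRS}. It inserts the bubble into the construction of Lions \cite{L} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. A Galerkin system coupled to a nonlinear transport equation is solved by Schauder's theorem. Four limits follow: in the Galerkin dimension, the penalization, the artificial diffusion and the artificial pressure. The convective term inside the bubble is treated in three of them, and the effective viscous flux is used in two.

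We use the existence theorem for a fluid without bubbles as a finished result, and take one limit. The auxiliary fluid fills $\Omega$, has the physical pressure law and constant viscosities, and starts with vacuum in the balls. The bubbles are separate mechanical systems, tied to the fluid by stiff springs whose force is frozen on each time step.

The obstacle to such a direct approach is the pressure. It may concentrate where the spring force acts, and a test field in $\cS$ detects this concentration because its divergence is not zero. We therefore attach the springs only on a shell inside each ball, and there we replace the dilation $\xi$ by the source flow $\xi/|\xi|^3$. This field has the same trace on the unit sphere and is divergence-free, so the pressure in the shell drops out of the weak formulation. The price is a spurious viscous stress inside the ball. It acts exactly like a constant bulk viscosity $\nu_*$, which we subtract from $\nu_i$ in advance.

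Several ingredients come from earlier work. Penalization for compressible flows in prescribed moving domains is developed in \cite{FNS,FKNNS}. From \cite{FKNNS} we take the vacuum in the solid region, the use of test fields that are solenoidal near the interface, and the passage from a local flux identity to global compactness of the density. Time-splitting for compressible fluid--structure problems appears in \cite{TW}, and is combined with penalization and domain extension in \cite{MMNRT,KMT}. These schemes are the closest to ours, but they keep several levels of approximation. Kuan and Tawri \cite{KT} penalize on a layer outside the fluid in order to control the leakage of mass. The spring force is borrowed from numerical immersed boundary methods \cite{GHS,KP}. The cut-off argument of Lemma~\ref{lem:ui} is a variant of one in \cite[Section 4.3]{LH}. What we add is the solenoidal constraint on a shell of fixed thickness, its exact compensation by $\nu_*$, and the observation that with an explicit force one limit then suffices.

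The paper is organized as follows. Section~\ref{sec:approx} recalls the classical results that we quote, none of which involves a moving boundary, and defines the scheme. Section~\ref{sec:pressure} contains a pressure estimate. In Section~\ref{sec:conv} we construct the approximate solutions and prove that they converge. Section~\ref{sec:main} identifies the limit as a weak solution.

\section{Approximate solutions}\label{sec:approx}

\subsection{The fluid without bubbles}

The auxiliary fluid $(\vr,v)$, always extended by zero outside $\Omega$, will solve
\begin{equation}\label{eq:NS}
\partial_t\vr+\dv(\vr v)=0,\qquad\partial_t(\vr v)+\dv(\vr v\otimes v)+\nabla p_f(\vr)=\dv\bS(v)-\vr g+F .
\end{equation}
Let $\cR$ be the set of $b\in C^0([0,\infty))\cap C^1((0,\infty))$ that are constant for large $z$ and satisfy $zb'(z)\to0$ as $z\to0$. We call $(\vr,v)$ \emph{renormalized} on a time interval $I$ if it satisfies the continuity equation, and \eqref{eq:ren} for all $b\in\cR$, in $\cD'(I\times\R^3)$. It is equivalent to ask this only for those $b\in\cR$ that are $C^1$ up to $0$: use $b(\cdot+\delta)$ and let $\delta\to0$.

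\begin{thrm}[{\cite{L,FNP}; see \cite[Theorem 7.7]{NS} for this right-hand side}]\label{thm:LF}
Let $g,F\in L^\infty((t_0,t_1)\times\Omega)$ and $E_f(\vr^0,q^0)<\infty$. There is a renormalized pair $(\vr,v)$ that solves \eqref{eq:NS} in $\cD'((t_0,t_1)\times\Omega)$, with
\begin{gather*}
0\le\vr\in C^0([t_0,t_1];L^1(\Omega))\cap C^0_{\rm weak}([t_0,t_1];L^\gamma(\Omega)),\qquad v\in L^2(t_0,t_1;H^1_0(\Omega)),\\
\vr v\in C^0_{\rm weak}([t_0,t_1];L^{\frac{2\gamma}{\gamma+1}}(\Omega)),\qquad(\vr,\vr v)(t_0)=(\vr^0,q^0),
\end{gather*}
and such that, for almost every $t$,
\begin{equation}\label{eq:LFenergy}
E_f(\vr,\vr v)(t)+\int_{t_0}^t\!\int_\Omega\bS(v):\nabla v\le E_f(\vr^0,q^0)+\int_{t_0}^t\!\int_\Omega(F-\vr g)\cdot v .
\end{equation}
\end{thrm}

Since $E_f$ is convex and lower semicontinuous, \eqref{eq:LFenergy} holds for every $t\in[t_0,t_1]$. The theorem can thus be applied again from time $t_1$. By the stated continuity in time, the concatenation of the two solutions has all the properties above.

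We write $L^pL^q$ for $L^p$ in time with values in $L^q$ in space. The energy controls the quantity
\[
N(\vr,v)=\|\vr\|_{L^\infty L^\gamma}+\|\vr|v|^2\|_{L^\infty L^1}+\|v\|_{L^2H^1_0} .
\]
Fix a smooth concave function $T_1$ with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$, and set $T_k(z)=kT_1(z/k)$ for integers $k\ge1$. A bar denotes a weak limit along a subsequence.

\begin{thrm}\label{thm:cc}
Let $(\vr^h,v^h)$ be a sequence of renormalized pairs on $(0,T)$, with $N(\vr^h,v^h)$ bounded, that converges weakly to $(\vr,v)$.
\begin{enumerate}[label=\rm(\roman*)]
\item {\rm(Effective viscous flux, \cite[Proposition 6.1]{F04}.)} Suppose that, in an open cylinder $U\subset Q$, the pairs solve \eqref{eq:NS} with $F=0$ and $\vr^h$ is bounded in $L^s(U)$. Then, almost everywhere in $U$,
\[
\overline{p_f(\vr)T_k(\vr)}-\overline{p_f(\vr)}\;\overline{T_k(\vr)}=\Big(\frac43\mu_f+\nu_f\Big)\Big(\overline{T_k(\vr)\dv v}-\overline{T_k(\vr)}\dv v\Big).
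\]
\item {\rm(\cite[Proposition 7.1]{F01}, \cite[Lemma 3.8]{FN}.)} If $\sup_k\limsup_h\|T_k(\vr^h)-T_k(\vr)\|_{L^{\gamma+1}(Q)}<\infty$, then $(\vr,v)$ is renormalized.
\end{enumerate}
\end{thrm}

\subsection{The time-stepping scheme}

Put
\[
\xi_i=\frac{x-x_i(t)}{R_i(t)},\qquad A=\Big\{\frac12<|\xi|<1\Big\},\qquad K(\xi)=\Big(\max\{|\xi|,\tfrac12\}^{-3}-1\Big)_+\,\xi .
\]
We call $\{\xi_i\in A\}$ the \emph{shell} of $\cB_i$ and $\{|\xi_i|<1/2\}$ its \emph{core}. For $w\in\cS$, define the Lipschitz field
\[
\cE_iw=w+\frac{R_i}3(\dv w)K(\xi_i).
\]
It equals $w$ for $|\xi_i|\ge1$ and is affine in the core. It is divergence-free in the shell, because $K(\xi)=\xi/|\xi|^3-\xi$ on $A$.

\begin{lmm}\label{lem:visc}
There is a constant $\nu_*$, depending only on $\mu_f$ and $\nu_f$, with the following property. If $w,w'\in\cS$, and if $v\in H^1(\cB_i)$ equals $\cE_iw$ in the shell, then
\[
\int_{\cB_i}\bS(v):\nabla\cE_iw'=\nu_*|\cB_i|\dv w\,\dv w',\qquad\int_{\cB_i}\bS(v):\nabla v\ge\nu_*|\cB_i|(\dv w)^2 .
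\]
\end{lmm}

\begin{proof}
The form $\int_{\cB_i}\bS(v):\nabla v'$ is symmetric, nonnegative, and depends only on $\bD(v)$ and $\bD(v')$. We have $\bD(\cE_iw)=\frac13(\dv w)(\bI+\bD(K)(\xi_i))$. For $v=\cE_iw$, the identity thus follows by scaling, and it defines $\nu_*$. In general, $v-\cE_iw$ belongs to $H^1_0$ of the core, where $\nabla\cE_iw'$ is constant. It is therefore orthogonal to every $\cE_iw'$ for this form, and both claims follow.
\end{proof}

Let $h>0$ be the time step. Let $P_h$ be the orthogonal projection of $L^2(A;\R^3)$ onto the fields that are constant on each cell cut out of $A$ by a cubic grid of mesh $h$. Its range consists of bounded functions, and $P_h\to{\rm Id}$ strongly as $h\to0$.

The unknowns of the scheme are $(\vr,v)$ and $(x_i,R_i,u_i)_{i\le m}$. They determine the velocity mismatch $e_i$, the elongation $d_i$ of the springs, and the force $F_i$:
\begin{gather}
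e_i(t,\xi)=(v-\cE_iu_i)(t,x_i+R_i\xi)\quad(\xi\in A),\qquad d_i(t)=P_h\int_0^te_i(\tau)\,{\rm d}\tau,\notag\\
F_i(t,x)=-h^{-1/2}R_i^{-3}\,\one_A(\xi_i)\,d_i(nh,\xi_i)\qquad\text{for }nh\le t<(n+1)h,\quad n\in\mathbb N.\label{eq:force}
\end{gather}
The approximate problem is the following.
\begin{itemize}
\item The pair $(\vr,v)$ solves \eqref{eq:NS} in the sense of Theorem~\ref{thm:LF}, with $F=\sum_iF_i$ and initial data $(\rho_0\one_{\cF(0)},q_0\one_{\cF(0)})$.
\item Each triple $(x_i,R_i,u_i)$ starts from $(x_{i,0},R_{i,0},u_{i,0})$, satisfies \eqref{eq:kin}, and solves
\begin{equation}\label{eq:ode}
\int_{\cB_i}\rho_i(\partial_tu_i+u_i\cdot\nabla u_i)\cdot w=G_i(w)-\int_\Omega F_i\cdot\cE_iw\qquad\text{for all }w\in\cS,
\end{equation}
where
\[
G_i(w)=\Big(p_i-\frac{\kappa_i}{R_i}-(\nu_i-\nu_*)\dv u_i\Big)|\cB_i|\dv w-\int_{\cB_i}\rho_ig\cdot w .
\]
\end{itemize}
We keep the balls in the range
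\begin{equation}\label{eq:geo}
|x_i-x_{i,0}|+|R_i-R_{i,0}|\le r_0:=\frac1{24}\min\{\sigma,R_{1,0},\dots,R_{m,0}\},
\end{equation}
which implies \eqref{eq:dist}.

\begin{prpstn}\label{prop:approx}
There are $T,C>0$ such that, for all small $h$, the approximate problem has a solution on $[0,T]$ satisfying \eqref{eq:geo} and
\begin{equation}\label{eq:bounds}
N(\vr,v)\le C,\qquad|u_i(t)|\le C,\qquad\|d_i(t)\|_{L^2(A)}\le Ch^{1/4}.
\end{equation}
For every $t\in[0,T]$, this solution satisfies
\begin{multline}\label{eq:energyh}
E_f(\vr,\vr v)(t)+\sum_iE_i(t)+\int_0^t\Big(\int_\Omega\bS(v):\nabla v+\sum_i(\nu_i-\nu_*)|\cB_i|(\dv u_i)^2\Big)\\
\le E_0-\int_0^t\Big(\int_\Omega\vr g\cdot v+\sum_i\int_{\cB_i}\rho_ig\cdot u_i\Big)+C\sqrt h .
\end{multline}
Moreover, let $\phi$ be a Lipschitz field with compact support in $[0,T)\times\Omega$, and let $w_i:[0,T]\to\cS$ be Lipschitz. If $\phi=\cE_iw_i$ in the $i$-th shell for each $i$, then
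\begin{multline}\label{eq:momh}
\int_Q\vr v\cdot\partial_t\phi+(\vr v\otimes v-\bS(v)):\nabla\phi+p_f(\vr)\dv\phi-\vr g\cdot\phi\\
+\sum_i\int_0^T\Big(\int_{\cB_i}\rho_iu_i\cdot(\partial_tw_i+u_i\cdot\nabla w_i)+G_i(w_i)\Big)
=-\int_{\cF(0)}q_0\cdot\phi(0)-\sum_i\int_{\cB_{i,0}}q_0\cdot w_i(0).
\end{multline}
\end{prpstn}

\section{A pressure estimate}\label{sec:pressure}

The next proposition is the usual gain of integrability for the density \cite{L,FP}, written in a frame that translates and dilates. We shall apply it to the approximate solutions away from the shells. We shall also apply it to their limit, up to the boundary, in order to reach the full range of \eqref{eq:growth}.

\begin{prpstn}\label{prop:pressure}
Let $I$ be a bounded open interval and $D\subset\R^3$ a bounded smooth domain. Let $X:I\to\R^3$ and $R:I\to\R$ be Lipschitz, with $\inf R>0$. Set $\xi=(x-X(t))/R(t)$ and $U=\{(t,x):t\in I,\ \xi\in D\}$, and assume $U\subset I\times\Omega$.

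Let $(\vr,v)$ be renormalized on $I$, with $N(\vr,v)\le M$, and solve \eqref{eq:NS} with $F=0$ in $\cD'(U)$. Let $\zeta\in\cD(I\times\R^3)$ satisfy $0\le\zeta\le1$ and $\zeta(t,\xi)\vr(t,x)=0$ almost everywhere outside $U$. Then
\[
\int_U\zeta(t,\xi)\,\vr^s\le C,
\]
where $C$ depends on $(\vr,v)$ only through $M$.
\end{prpstn}

\begin{proof}
We use the Bogovski\u\i{} operator $\Bog$ of $D$, see \cite[Theorem 10.11]{FN}. It is a linear right inverse of the divergence on functions of mean zero. It maps such functions in $\cD(D)$ to fields in $\cD(D)$, and it is bounded from $L^q(D)$ to $W^{1,q}_0(D)$ for $1<q<\infty$. Furthermore,
\begin{equation}\label{eq:bog}
\|\Bog\dv W\|_{L^q(D)}\le C\|W\|_{L^q(D)}\qquad(1<q\le6)
\end{equation}
if $W\in L^6(\R^3)$ vanishes outside $D$ and $\dv W\in L^2(\R^3)$. We fix $f_0\in\cD(D)$ of integral one, and for general $f$ we let $\Bog f$ stand for $\Bog(f-f_0\int_Df)$. A hat denotes a function expressed in the variables $(t,\xi)$.

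\emph{Test fields.} Let $f$ be a finite sum of products of functions in $\cD(I)$ and $\cD(D)$. The field $\phi(t,x)=R\,(\Bog f)(t,\xi)$ is Lipschitz with compact support in $U$, and
\[
\dv\phi=f-f_0\int_Df,\qquad\partial_t\phi=R\,\Bog\partial_tf+\dot R\,\Bog f-(\dot X+\dot R\xi)\cdot\nabla\Bog f .
\]
Testing the momentum equation with $\phi$ gives
\begin{equation}\label{eq:tested}
\int_{I\times D}R^3\hat\vr^\gamma f\le C\|f\|_{L^\infty L^1}+C\int_{I\times D}\Big[\big(\hat\vr+\hat\vr|\hat v|^2+|\nabla\hat v|\big)\big(|\Bog f|+|\nabla\Bog f|\big)+\hat\vr|\hat v|\,|\Bog\partial_tf|\Big].
\end{equation}
This inequality extends to every $f$ with compact support in time such that $f,\partial_tf\in L^\infty(I\times D)$. Indeed, such an $f$ is a bounded almost everywhere limit of sums as above, together with its time derivative.

\emph{Choice of $f$.} Put $\theta=s-\gamma=\frac23\gamma-1$ and $\alpha=\theta/s\in(0,\frac25)$. The function $b=T_k^\theta$ belongs to $\cR$, and $0\le zb'(z)\le\theta b(z)\le\theta z^\theta$. Set
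\[
\beta=\zeta\,b(\hat\vr),\qquad J=\int_{I\times D}\hat\vr^\gamma\beta<\infty .
\]
Since $\beta\le\hat\vr^\theta$ and $1/\alpha=1+\gamma/\theta$, we have
\begin{equation}\label{eq:beta}
\|\beta\|_{L^\infty L^{\gamma/\theta}}\le C,\qquad\|\beta\|_{L^{1/\alpha}(I\times D)}\le J^\alpha ,
\end{equation}
where, here and below, $C$ is independent of $k$. With $V=(\hat v-\dot X-\dot R\xi)/R$, the renormalized equation yields $\partial_t\beta=-\dv(\beta V)+H_1+H_2$ in $\cD'(I\times\R^3)$, where
\[
H_1=b(\hat\vr)\big(\partial_t\zeta+V\cdot\nabla\zeta-3\zeta\dot R/R\big),\qquad H_2=\zeta\,\big(b(\hat\vr)-\hat\vr b'(\hat\vr)\big)R^{-1}\dv\hat v .
\]
The functions $\beta,H_1,H_2$ vanish outside $I\times D$, and
\[
|\beta V|+|H_1|\le C\hat\vr^\theta(1+|\hat v|),\qquad|H_2|\le C\beta|\nabla\hat v| .
\]
We take for $f$ a mollification of $\beta$ in time. The mollified equation shows that \eqref{eq:bog} applies to the mollification of $\beta V$. Mollifying increases none of the norms used below.

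\emph{Estimates.} We bound the right-hand side of \eqref{eq:tested} by means of \eqref{eq:beta}, the bound on $\hat v$ in $L^2L^6$, and the relation $\frac\theta\gamma+\frac1\gamma=\frac23$.
\begin{itemize}
\item The function $\hat\vr+\hat\vr|\hat v|^2$ is bounded in $L^1L^{(\gamma/\theta)'}$. Its contribution is at most $C$, and so is that of $\|f\|_{L^\infty L^1}$.
\item The term with $|\nabla\hat v|$ is at most $C\|\beta\|_{L^2L^2}\le CJ^\alpha$.
\item Let $\frac1q=\frac\theta\gamma+\frac16$. Then $\beta V$ and $H_1$ are bounded in $L^2L^q$, and $\hat\vr\hat v$ is bounded in $L^2L^{q'}$. These two parts of $\partial_tf$ contribute at most $C$.
\item Let $\frac1r=\frac12+\alpha$ and $\frac1{r_*}=\frac16+\alpha$. By Sobolev's inequality, $\|\Bog H_2\|_{L^rL^{r_*}}\le C\|H_2\|_{L^rL^r}\le CJ^\alpha$. The function $\hat\vr|\hat v|=\hat\vr^{1-\alpha}(\hat\vr|\hat v|^2)^\alpha|\hat v|^{1-2\alpha}$ is bounded in the dual space, because
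\[
\frac{1-2\alpha}2=1-\frac1r,\qquad\frac{1-\alpha}\gamma+\alpha+\frac{1-2\alpha}6=\frac56-\alpha=1-\frac1{r_*} .
\]
So $H_2$ contributes at most $CJ^\alpha$.
\end{itemize}
Removing the mollification, we obtain $J\le C(1+J^\alpha)$, hence $J\le C$. Fatou's lemma, as $k\to\infty$, ends the proof.
\end{proof}

\section{Existence and convergence of the approximate solutions}\label{sec:conv}

\subsection{Existence proof for the time-stepping scheme}\label{sec:exist}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
\emph{Construction.} We proceed step by step. We stop at time $1$, or earlier if equality is reached in \eqref{eq:geo} for some $i$, and we call the stopping time $T_h$.

Suppose that the solution is known on $[0,nh]$, so that $d_i(nh)$ is known. On the next step,
\[
-\int_\Omega F_i\cdot\cE_iw=h^{-1/2}\int_Ad_i(nh,\xi)\cdot(\cE_iw)(x_i+R_i\xi)\,{\rm d}\xi
\]
is a known affine function of $(x_i,R_i)$. Also, $\int_{\cB_i}\rho_iw\cdot w'$ is a scalar product on $\cS$ that depends smoothly on $(x_i,R_i)$. Hence \eqref{eq:kin} and \eqref{eq:ode} form a closed system of ordinary differential equations for $(x_i,R_i,u_i)$. Its right-hand side is measurable in time and, as $g$ is bounded, locally bounded and locally Lipschitz in the unknowns. It therefore has a local solution.

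The flow of $u_i$ consists of direct similarities, and by \eqref{eq:kin} it transports the measure $\rho_i\one_{\cB_i}\,{\rm d}x$. Taking $w=u_i$ in \eqref{eq:ode} and using Reynolds' formula, we find
\begin{equation}\label{eq:Ei}
\dot E_i+(\nu_i-\nu_*)|\cB_i|(\dv u_i)^2=-\int_{\cB_i}\rho_ig\cdot u_i-\int_\Omega F_i\cdot\cE_iu_i .
\end{equation}
By Gronwall's lemma, $u_i$ cannot blow up while \eqref{eq:geo} holds. The bubbles are thus defined until the end of the step or the stopping time. Now $F$ is a known bounded function on this interval, and Theorem~\ref{thm:LF} continues $(\vr,v)$. After finitely many steps we have a solution on $[0,T_h]$.

\emph{Energy.} Add \eqref{eq:LFenergy} to the time integrals of \eqref{eq:Ei}. The force $F_i$ enters through the work $\int_0^t\int_\Omega F_i\cdot(v-\cE_iu_i)$. We use the norm and scalar product of $L^2(A)$. Since $d_i(nh)$ lies in the range of $P_h$, the work done on $[nh,t]\subset[nh,(n+1)h]$ is
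\[
-\frac1{\sqrt h}\big\langle d_i(nh),d_i(t)-d_i(nh)\big\rangle=\frac1{2\sqrt h}\Big(\|d_i(nh)\|^2-\|d_i(t)\|^2+\|d_i(t)-d_i(nh)\|^2\Big).
\]
The last square is at most $h\int_{nh}^t\|e_i\|^2$. Summing over the steps, we get
\begin{equation}\label{eq:work}
\int_0^t\!\!\int_\Omega F_i\cdot(v-\cE_iu_i)\le-\frac{\|d_i(t)\|^2}{2\sqrt h}+\frac{\sqrt h}2\int_0^t\|e_i\|^2 .
\end{equation}
Let $Y=E_f(\vr,\vr v)+\frac12\sum_i\int_{\cB_i}\rho_i|u_i|^2$. Under \eqref{eq:geo}, the remaining terms of $E_i$ are bounded, and
\[
|u_i|^2\le CY,\qquad\|e_i\|^2\le C\big(\|\nabla v\|_{L^2}^2+Y\big).
\]
The gravity terms and the terms with $\nu_i-\nu_*$ are at most $C(1+Y)$ in absolute value, whatever the sign of $\nu_i-\nu_*$. Finally, $\int_\Omega\bS(v):\nabla v\ge\mu_f\|\nabla v\|^2_{L^2}$ for $v\in H^1_0(\Omega)$. For small $h$, it follows that
\[
Y(t)+\frac{\mu_f}2\int_0^t\|\nabla v\|^2_{L^2}+\sum_i\frac{\|d_i(t)\|^2}{2\sqrt h}\le C+C\int_0^tY\qquad(t\le T_h).
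\]
Gronwall's lemma gives \eqref{eq:bounds} on $[0,T_h]$, and then \eqref{eq:work} gives \eqref{eq:energyh}. In particular, $|\dot x_i|+|\dot R_i|\le C$, so that $T_h\ge T:=\min\{1,r_0/C\}$.

\emph{Momentum.} By \eqref{eq:ode} and Reynolds' formula,
\[
\ddt\int_{\cB_i}\rho_iu_i\cdot w_i=\int_{\cB_i}\rho_iu_i\cdot(\partial_tw_i+u_i\cdot\nabla w_i)+G_i(w_i)-\int_\Omega F_i\cdot\cE_iw_i .
\]
Integrate in time and add the momentum equation of \eqref{eq:NS} tested with $\phi$. Lipschitz test fields are allowed because all coefficients are integrable. As $F_i$ is supported in the shell, where $\phi=\cE_iw_i$, the forces cancel and we obtain \eqref{eq:momh}.
\end{proof}

\subsection{Vanishing time step and the limiting velocities}

From now on, the approximate solutions carry a superscript $h$. We let $h\to0$ along a sequence, from which we extract freely. By \eqref{eq:bounds} and the continuity equation,
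\begin{gather*}
(x_i^h,R_i^h)\to(x_i,R_i)\ \text{ uniformly},\qquad u_i^h\rightharpoonup u_i\ \text{ weakly-$*$ in }L^\infty(0,T;\cS),\\
v^h\rightharpoonup v\ \text{ in }L^2(0,T;H^1_0(\Omega)),\qquad\vr^h\to\vr\ \text{ in }C^0_{\rm weak}([0,T];L^\gamma(\Omega)).
\end{gather*}
The limits satisfy \eqref{eq:kin} and \eqref{eq:geo}. The symbols $\cB_i,\xi_i,\cE_i,Q_i,Q_f$ refer to the limiting balls. Since $L^\gamma(\Omega)$ embeds compactly in $H^{-1}(\Omega)$, we have $\vr^hv^h\rightharpoonup\vr v$ weakly-$*$ in $L^\infty L^{2\gamma/(\gamma+1)}$. So $(\vr,v)$ solves the continuity equation in $(0,T)\times\R^3$, with $\vr(0)=\rho_0\one_{\cF(0)}$.

\begin{lmm}\label{lem:vacuum}
We have $v=\cE_iu_i$ in the $i$-th shell, and $\vr(t)=0$ in $\cB_i(t)$ for all $t$. Consequently, $\vr^h\to0$ in $L^1(Q_b)$.
\end{lmm}

\begin{proof}
As the centers and radii converge uniformly, $e_i^h$ converges weakly in $L^2((0,T)\times A)$ to $e_i=(v-\cE_iu_i)(t,x_i+R_i\xi)$. For $\psi\in L^2(A)$ and $t\le T$, \eqref{eq:bounds} gives
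\[
\Big\langle\int_0^te_i,\psi\Big\rangle=\lim_h\Big\langle\int_0^te_i^h,P_h\psi\Big\rangle=\lim_h\,\langle d_i^h(t),\psi\rangle=0 .
\]
Hence $e_i=0$.

By \eqref{eq:kin}, $(\partial_t+u_i\cdot\nabla)|\xi_i|=0$. In the shell we therefore have
\[
\big|(\partial_t+v\cdot\nabla)|\xi_i|\big|\le C|K(\xi_i)|\le C(1-|\xi_i|).
\]
Test the continuity equation with the Lipschitz function $\psi_\eps=\min\{1,(1-|\xi_i|)_+/\eps\}$, where $\eps<1/2$. Since $\vr(0)=0$ in $\cB_{i,0}$,
\[
\int_\Omega\vr(t)\psi_\eps(t)\le C\int_0^t\!\!\int_{\{1-\eps<|\xi_i|<1\}}\vr\longrightarrow0\qquad(\eps\to0).
\]
Thus $\vr(t)=0$ in $\cB_i(t)$. The last claim follows from weak convergence, because $\vr^h\ge0$.
\end{proof}

Below, $\eps\in(0,1/4)$ is so small that the balls $\{|\xi_i|\le1+3\eps\}$ are disjoint and contained in $\Omega$ at all times. We let $\chi_\eps$ be the continuous function equal to $1$ on $[0,1+\eps]$, equal to $0$ on $[1+2\eps,\infty)$, and affine in between.

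\begin{lmm}\label{lem:ui}
We have $u_i^h\to u_i$ strongly in $L^2(0,T;\cS)$.
\end{lmm}

\begin{proof}
Fix $w\in\cS$ and set
\[
\Phi^h=\chi_\eps(|\xi_i^h|)\,\cE_i^hw,\qquad y^h(t)=\int_{\cB_i^h}\rho_i^hu_i^h\cdot w,\qquad z^h(t)=\int_\Omega\vr^hv^h\cdot\Phi^h .
\]
The field $\Phi^h$ is bounded uniformly in $h$ and $\eps$, and its Lipschitz constant in $(t,x)$ is at most $C_\eps$. For $\psi\in\cD(0,T)$, use \eqref{eq:momh} with $\phi=\psi\Phi^h$, $w_i=\psi w$ and $w_j=0$ for $j\ne i$. By \eqref{eq:bounds},
\[
\Big|\int_0^T(y^h+z^h)\psi'\Big|\le C_\eps\|\psi\|_{L^2(0,T)} .
\]
So, for fixed $\eps$, the sequence $y^h+z^h$ is bounded in $H^1(0,T)$ and relatively compact in $L^2(0,T)$. On the other hand, the Cauchy--Schwarz inequality gives
\[
\limsup_h\|z^h\|^2_{L^2(0,T)}\le C\int_0^T\!\!\int_{\{|\xi_i|<1+3\eps\}}\vr ,
\]
which tends to $0$ with $\eps$ by Lemma~\ref{lem:vacuum}. Hence $y^h$, which does not depend on $\eps$, is relatively compact in $L^2(0,T)$. The scalar products $\int_{\cB_i^h}\rho_i^hw\cdot w'$ on $\cS$ are uniformly positive definite and converge uniformly in time. Letting $w$ run through a basis of $\cS$ proves the lemma.
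\end{proof}

\subsection{Convergence of the convective term and of the pressure}

Let $\cO\subset Q$ be the open set formed by $Q_f$ and the cores. On each compact subset of $\cO$, the force $F^h$ vanishes for small $h$. We apply Proposition~\ref{prop:pressure} with $X=0$, $R=1$ and $\zeta\in\cD(I\times D)$, on cylinders $I\times D\Subset\cO$ with $D$ a ball. It shows that
\begin{equation}\label{eq:local}
\vr^h\ \text{ is bounded in }L^s_{\rm loc}(\cO)\ \text{ as }h\to0.
\end{equation}

\begin{lmm}\label{lem:conv}
We have $\vr^hv^h\otimes v^h\rightharpoonup\vr v\otimes v$ weakly in $L^1(Q)$.
\end{lmm}

\begin{proof}
The sequence is bounded in $L^2L^{6\gamma/(4\gamma+3)}$, and $6\gamma/(4\gamma+3)>1$. It therefore suffices to identify its weak limit locally. In $Q_b$, it tends to $0$ in measure by Lemma~\ref{lem:vacuum}. On a cylinder $I\times D\Subset Q_f$, the momentum equation bounds $\partial_t(\vr^hv^h)$ in $L^2(I;H^{-3}(D))$. Hence $\vr^hv^h\to\vr v$ in $C^0_{\rm weak}(\overline I;L^{2\gamma/(\gamma+1)}(D))$. As $2\gamma/(\gamma+1)>6/5$, the convergence is strong in $L^2(I;H^{-1}(D))$, and we can pass to the limit in the product with $v^h$.
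\end{proof}

\begin{lmm}\label{lem:density}
The pair $(\vr,v)$ is renormalized, $\vr^h\to\vr$ in $L^1(Q)$, and $p_f(\vr^h)\to p_f(\vr)$ in $L^1_{\rm loc}(\cO)$.
\end{lmm}

\begin{proof}
We follow Feireisl's argument \cite{F01}. The balls play no part in it, since the density already converges strongly there. Put
\[
\osc_k=\limsup_h\|T_k(\vr^h)-T_k(\vr)\|_{L^{\gamma+1}(Q)},\qquad\Delta_k=\overline{T_k(\vr)\dv v}-\overline{T_k(\vr)}\dv v .
\]
For $y,z\ge0$ we have $a_f|T_k(y)-T_k(z)|^{\gamma+1}\le(p_f(y)-p_f(z))(T_k(y)-T_k(z))$. Convexity of $p_f$ and concavity of $T_k$ give $\overline{p_f(\vr)}\ge p_f(\vr)$ and $\overline{T_k(\vr)}\le T_k(\vr)$ in $Q_f$. On a compact set $Z\subset Q_f$, \eqref{eq:local} and Theorem~\ref{thm:cc}(i) then yield
\[
a_f\limsup_h\int_Z|T_k(\vr^h)-T_k(\vr)|^{\gamma+1}\le\int_Z\Big(\overline{p_f(\vr)T_k(\vr)}-\overline{p_f(\vr)}\;\overline{T_k(\vr)}\Big)=\Big(\frac43\mu_f+\nu_f\Big)\int_Z\Delta_k .
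\]
In $Q_b$, $T_k(\vr^h)\to0$ in every $L^q$ with $q<\infty$, and so $\Delta_k=0$. Since $T_k$ is bounded and the interfaces have measure zero, exhausting $Q_f$ gives
\begin{equation}\label{eq:osc}
\osc_k^{\gamma+1}\le C\int_Q\Delta_k=C\lim_h\int_Q\big(T_k(\vr^h)-T_k(\vr)\big)\dv(v^h-v)\le C\osc_k .
\end{equation}
Thus $\sup_k\osc_k<\infty$, and $(\vr,v)$ is renormalized by Theorem~\ref{thm:cc}(ii).

The convex function $L_k(z)=z\int_1^zT_k(y)y^{-2}\,{\rm d}y$ is the sum of a linear function and an element of $\cR$, and $zL_k'-L_k=T_k$. Integrating the renormalized equations in space, we get for almost every $t$
\[
\int_\Omega L_k(\vr^h(t))+\int_0^t\!\!\int_\Omega T_k(\vr^h)\dv v^h=\int_\Omega L_k(\vr(0))\le\int_\Omega L_k(\vr(t))+\int_0^t\!\!\int_\Omega T_k(\vr)\dv v .
\]
For the inequality, note that its right-hand side is constant almost everywhere, and let $t\to0$, using the convexity of $L_k$ and the weak continuity of $\vr$. Now let $h\to0$, use convexity again, and let $t\to T$. We obtain
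\[
\int_Q\Delta_k\le\int_Q\big(T_k(\vr)-\overline{T_k(\vr)}\big)\dv v .
\]
The function $T_k(\vr)-\overline{T_k(\vr)}$ has norm at most $\osc_k$ in $L^{\gamma+1}(Q)$. Its norm in $L^1(Q)$ is at most $Ck^{1-\gamma}$, because $0\le z-T_k(z)\le k^{1-\gamma}z^\gamma$. It therefore tends to $0$ in $L^2(Q)$ as $k\to\infty$, and \eqref{eq:osc} shows that $\osc_k\to0$. Finally,
\[
\limsup_h\|\vr^h-\vr\|_{L^1(Q)}\le C\osc_k+Ck^{1-\gamma}\longrightarrow0 .
\]
The convergence of the pressure follows from \eqref{eq:local}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Define $(\rho,u)=(\vr,v)$ in $Q_f$ and $(\rho,u)=(\rho_i,u_i)$ in $Q_i$. We check Definition~\ref{def:weak}.

\paragraph{Kinematics.}
By Lemma~\ref{lem:vacuum}, the trace of $v$ on $\partial\cB_i$ is $\cE_iu_i=u_i$. Hence $u\in L^2(0,T;H^1_0(\Omega))$. The flow $\eta_i$ of $u_i\in L^\infty(0,T;\cS)$ is a Lipschitz path of direct similarities, and it maps $\cB_{i,0}$ onto $\cB_i(t)$ by \eqref{eq:kin}. This proves (a). Property \eqref{eq:dist} follows from \eqref{eq:geo}.

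\paragraph{Momentum equation.}
Let $\varphi$ be smooth with compact support in $[0,T)\times\Omega$, and equal near each $\overline{Q_i}$ to a smooth path $\varphi_i$ in $\cS$. Take $\eps$ so small that $\varphi=\varphi_i$ on $\{|\xi_i|\le1+3\eps\}$. We slightly widen the region where the test field is solenoidal, by setting
\[
K_\eps(\xi)=\chi_\eps(|\xi|)\Big(\max\{|\xi|,\tfrac12-\eps\}^{-3}-1\Big)\xi,\qquad
\phi^h_\eps=\varphi+\sum_i\frac{R_i^h}3(\dv\varphi_i)K_\eps(\xi_i^h).
\]
Let $\phi_\eps$ be given by the same formula with the limiting balls. For small $h$, we have $\phi_\eps^h=\cE_i^h\varphi_i$ in the shell of $\cB_i^h$. So \eqref{eq:momh} holds with $\phi=\phi^h_\eps$ and $w_i=\varphi_i$.

Let $h\to0$ with $\eps$ fixed. By Lemma~\ref{lem:ui}, we may assume that $u_i^h$, $\dot x_i^h$ and $\dot R_i^h$ converge almost everywhere. Then $\phi_\eps^h\to\phi_\eps$ boundedly and almost everywhere, together with the first derivatives in $t$ and $x$. In view of Lemmas~\ref{lem:ui} and~\ref{lem:conv}, every term of \eqref{eq:momh} other than the fluid pressure converges.

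As for the pressure, $\dv\phi_\eps^h=0$ where $\frac12-\eps<|\xi_i^h|<1+\eps$. Hence, for any $\delta>0$ and all small $h$, the part of the support of $\dv\phi^h_\eps$ in $\{t\ge\delta\}$ lies in a fixed compact subset of $\cO$. Lemma~\ref{lem:density} applies there. The times $t<\delta$ contribute at most $C_\eps\delta$, since $p_f(\vr^h)$ is bounded in $L^\infty L^1$. Thus the limit satisfies \eqref{eq:momh} with $\phi=\phi_\eps$ and $w_i=\varphi_i$.

Next, $\big||\xi|^{-3}-1\big|\le6\eps$ for $1\le|\xi|\le1+2\eps$. So, as $\eps\to0$, $K_\eps\to K$ uniformly and $\nabla K_\eps\to\nabla K$ boundedly and almost everywhere. By dominated convergence, \eqref{eq:momh} holds for the field $\phi$ equal to $\varphi$ in $Q_f$ and to $\cE_i\varphi_i$ in $Q_i$. Since $\vr=0$ in $Q_i$, the first integral of \eqref{eq:momh} reduces there to
\[
-\int_{Q_i}\bS(v):\nabla\cE_i\varphi_i=-\int_0^T\nu_*|\cB_i|\dv u_i\,\dv\varphi_i ,
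\]
by Lemmas~\ref{lem:visc} and~\ref{lem:vacuum}. This cancels the term with $\nu_*$ in $G_i(\varphi_i)$. What remains is
\begin{equation}\label{eq:final}
\int_Q\rho u\cdot\partial_t\varphi+(\rho u\otimes u-\bT):\nabla\varphi-\rho g\cdot\varphi=-\int_\Omega q_0\cdot\varphi(0),
\end{equation}
which contains (c).

\paragraph{Initial conditions.}
The density $\rho=\vr+\sum_i\rho_i\one_{\cB_i}$ is weakly continuous in time and starts from $\rho_0$. Let $\varphi$ be as in (d). Then $\psi(t)\varphi(x)$ is admissible in \eqref{eq:final} whenever $\psi$ is smooth and supported close enough to $t=0$. So, near $t=0$, the function $\int_\Omega\rho u\cdot\varphi$ agrees almost everywhere with a continuous function whose initial value is $\int_\Omega q_0\cdot\varphi$. It agrees with it everywhere if we represent $(\rho u)(t)$ by a weak cluster point, as $\delta\to0$, of the averages of $\rho u$ over $(t,t+\delta)$. This proves (d).

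\paragraph{Energy inequality.}
Multiply \eqref{eq:energyh} by a nonnegative $\psi\in\cD(0,T)$, integrate, and let $h\to0$. The bubble terms converge by Lemma~\ref{lem:ui}. The kinetic energy of the fluid converges by Lemma~\ref{lem:conv}, and its gravity term converges because $\vr^hv^h\rightharpoonup\vr v$. The internal energy and the dissipation of the fluid are weakly lower semicontinuous. So the limit satisfies \eqref{eq:energyh}, without the term $C\sqrt h$, for almost every $t$. By Lemma~\ref{lem:visc},
\[
\int_\Omega\bS(v):\nabla v-\sum_i\nu_*|\cB_i|(\dv u_i)^2\ge\int_{\cF}\bS(u):\nabla u ,
\]
and (e) follows.

\paragraph{Continuity equation.}
Constants satisfy \eqref{eq:ren}, so let $b\in\cR$ with $b(0)=0$. Then $b(\rho)=b(\vr)+\sum_ib(\rho_i)\one_{\cB_i}$. The pair $(\vr,v)$ is renormalized by Lemma~\ref{lem:density}, and $v=u$ in $Q_f$, outside which $\vr$ vanishes. Each pair $(\rho_i\one_{\cB_i},u_i)$ satisfies the continuity equation and \eqref{eq:ren}, by \eqref{eq:kin}. Adding these equations shows that $(\rho,u)$ is renormalized.

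To pass from $\cR$ to the class \eqref{eq:growth}, we show that
\begin{equation}\label{eq:global}
\rho\in L^s_{\rm loc}(0,T;L^s(\Omega)).
\end{equation}
By \eqref{eq:final}, $(\vr,v)$ solves \eqref{eq:NS} with $F=0$ in $\cD'(Q_f)$. Since $\vr=0$ outside $Q_f$, \eqref{eq:geo} allows us to apply Proposition~\ref{prop:pressure} with $\zeta=\psi(t)\zeta_0(\xi)$, $\psi\in\cD(0,T)$, in the following frames.
\begin{itemize}
\item Take $X=0$, $R=1$ and $D=\Omega\setminus\bigcup_i\overline{\cB(x_{i,0},R_{i,0}+r_0)}$. Let $\zeta_0$ vanish on the removed balls and equal $1$ on $\Omega\setminus\bigcup_i\cB(x_{i,0},R_{i,0}+2r_0)$.
\item For each $i$, take $X=x_i$, $R=R_i$ and $D=\{1<|\xi|<1+\ell\}$, where $\ell=\sigma/(2R_{i,0})$. Let $\zeta_0$ be supported in $\{|\xi|<1+\ell\}$ and equal $1$ on $\{|\xi|\le1+\ell/2\}$. Since $\ell R_i/2\ge3r_0$, the set $\{|\xi_i|\le1+\ell/2\}$ contains $\cB(x_{i,0},R_{i,0}+2r_0)$.
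\end{itemize}
The sets where $\zeta_0=1$ cover $\Omega$ at each time, and the $\rho_i$ are bounded. This proves \eqref{eq:global}.

If $b$ satisfies \eqref{eq:growth}, then $b_k=b\circ T_k$ belongs to $\cR$. As $0\le zT_k'(z)\le T_k(z)\le z$, we have $|b_k(z)|+|zb_k'(z)|\le C(1+z^{s/2})$ uniformly in $k$. By \eqref{eq:global} and dominated convergence, we may let $k\to\infty$ in \eqref{eq:ren} written for $b_k$. This proves (b) and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rmrk}
After decreasing $T$, property \eqref{eq:dist} holds for every bounded energy weak solution with the given data. Indeed, as in Section~\ref{sec:exist}, \eqref{eq:energy} and Gronwall's lemma bound $|\dot x_i|+|\dot R_i|$ in terms of the data for as long as \eqref{eq:geo} holds.
\end{rmrk}

\end{document}
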